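\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bg}{{\boldsymbol\gamma}}
\newcommand{\bx}{{\boldsymbol\xi}}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\supp}{supp}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\begin{document}
\title{Mean field games with control on the acceleration\\ and impenetrable agents}
\author{Claude}
\date{Autonomous unpublished manuscript}
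\maketitle

\begin{abstract}
In a deterministic mean field game with control on the acceleration, agents with different velocities occupy the same place and pass through one another. We prove that this model remains valid for impenetrable agents, at every density up to that of the best sphere packing. Consider $N$ balls of diameter $\eps$ in $\R^d$, $d\ge2$, with $N\eps^d$ of order one, and assign to them regular trajectories with any limiting distribution. All collisions can be removed by corrections of the positions, velocities and accelerations which tend to zero uniformly, if and only if the limiting spatial density respects the packing bound. No condition on the velocities is needed.

Consequently, the equilibria of the mean field game which respect the packing bound are limits of collision-free approximate Nash equilibria. For general volume fractions, and without potential structure or monotonicity, we identify the limits of the normalized equilibria of the hard-sphere game with the equilibria of a kinetic mean field game with a density constraint. The proof interleaves crossing streams by an iterated lamination whose phases are constant along trajectories.
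\end{abstract}

\section{Introduction}

Mean field games (MFGs), introduced in \cite{LL,HMC}, are meant to describe differential games with very many small players. For pedestrians, vehicles or drones, the natural control is the acceleration. Existence of equilibria for the corresponding deterministic model was proved by Achdou, Mannucci, Marchi and Tchou \cite{AMMT} and, independently, by Cannarsa and Mendico \cite{CM}. The system solved in \cite{AMMT} is posed in $\R^{2d}\times(0,T)$ and reads
\begin{equation}\label{MFG}
\left\{\begin{array}{rl}
(i)&-\partial_tu-v\cdot D_xu+\frac12|D_vu|^2-\frac12|v|^2-l(x,v)=F[m(t)](x,v),\\[2pt]
(ii)&\partial_tm+v\cdot D_xm-\diver_v(m\,D_vu)=0,\\[2pt]
(iii)&m(0)=m_0,\qquad u(\cdot,\cdot,T)=G[m(T)].
\end{array}\right.
\end{equation}

The agents of this model are points. Since $m(t)$ has a density on phase space, a continuum of streams crosses at each occupied position. We ask whether \eqref{MFG} can describe agents which have a size and may not overlap. We therefore consider $N$ trajectories subject to
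\begin{equation}\label{hard}
|\gamma_i(t)-\gamma_j(t)|\ge\eps_N\quad\text{for all }i\ne j,\ t\in[0,T],
\qquad\text{where } N\eps_N^d\to\lambda .
\end{equation}
When $\lambda>0$, the agents fill a positive fraction of space, as in a real crowd. Three features of the problem suggest a negative answer.
\begin{enumerate}
\item An agent meets about $1/\eps_N$ others per unit time. Moving aside by $\eps_N$ within a time $\eps_N$ requires an acceleration of order $1/\eps_N$. Avoiding the neighbors one by one thus costs about $\eps_N^{-2}$, whereas it would have a bounded cost with control on the velocity.
\item Crossings are built into the model. With control on the velocity and smooth data, optimal trajectories do not cross. Here they do, and two agents which meet cannot exchange their routes, because a jump in the velocity has infinite cost.
\item Lanes are not generally available. In the plane, two streams admit a common family of lanes only if the plane field spanned by their space-time velocities is integrable. Three streams generally have no common lane direction at all.
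\end{enumerate}

Nevertheless, the answer is positive. Our main result, Theorem \ref{thm:main}, says that for $d\ge2$ the only obstruction is the static one: the spatial density must not exceed that of the best sphere packing. Under this condition, every collision can be removed by corrections which tend to zero in $C^k([0,T])$, uniformly over the agents, for any given $k$. For example, a gas of discs with isotropic velocities and any area fraction below $\pi/\sqrt{12}$ can travel a macroscopic distance with no collision and with uniformly vanishing accelerations.

We deduce that a solution of \eqref{MFG} is realized by impenetrable agents in approximate Nash equilibrium exactly when $\lambda$ does not exceed an explicit positive threshold (Theorem \ref{thm:nash}). For general $\lambda$, we identify the mean field limit of the hard-sphere game (Theorem \ref{thm:limit}). {\it Formally}, the limit is \eqref{MFG} with a price $p(x,t)\ge0$ added to $F$, which is paid only where the packing bound is attained. In particular, there is no congestion term depending on the velocities.

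Mean field limits for deterministic point agents are studied in \cite{FS,FLOS}. MFGs with control on the acceleration have been extended to state constraints in \cite{AMMT2,A} and to local couplings in \cite{GM}. Non-overlapping constraints and their macroscopic counterparts are compared in \cite{MRSV}, and MFGs with a density constraint were proposed in \cite{S} and analyzed in \cite{CMS}. The closest earlier result is due to Cesaroni and Cirant \cite{CC}. They derive the density constraint by $\Gamma$-convergence for velocity-controlled agents on the line, and leave open the construction of recovery sequences in higher dimension. See also \cite{KMW} for one-dimensional congested dynamics and \cite{BB} for static limits. We know of no earlier result of this kind with control on the acceleration, even for small $\lambda>0$. Collision-free motion with exactly zero acceleration is a different question, raised in \cite{BSW}, which we do not address.

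Our approach is in the spirit of Shnirelman's approximation \cite{Sh} of Brenier's generalized flows \cite{Br} by classical ones, which concerns the kinetic energy. Measures on paths with an acceleration cost appear in \cite{BGV}. Iterated laminates and sawtooth deformations are classical in convex integration and in the theory of microstructure \cite{G,Mu}. A laminate of thickness $\delta$ normally produces accelerations of order $1/\delta$. The point of our construction is to choose its phase constant along the trajectories of both streams being separated, so that all time derivatives of the correction are $O(\delta)$. Such a phase need not exist, and we create one by a preliminary shear.

In Section \ref{sec:results} we give the assumptions and state the results. Section \ref{sec:streams} turns finitely many crossing streams into a single stream without crossings. Section \ref{sec:spheres} fills a stream with hard spheres at the optimal density. The main results are proved in Section \ref{sec:proofs}. The Appendix shows that the vanishing adjustment of the initial states allowed in our statements cannot be omitted.

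\section{Assumptions and main results}\label{sec:results}

Paths are defined on $[0,T]$ and take values in $\R^d$. We write $C^k$ and $H^2$ for the usual spaces of paths, with $\|\gamma\|_{C^k}=\max_{n\le k}\sup_t|\gamma^{(n)}(t)|$, and we set $z_t(\gamma)=(\gamma(t),\gamma'(t))$. The Wasserstein spaces over a space $E$ are $\cP_1(E)$ and $\cP_2(E)$, with distances ${\bf d}_1$ and ${\bf d}_2$. If $Q$ is a probability measure on $C^1$, then $m_Q(t)$ and $\rho_Q(t)$ are the laws of $z_t(\gamma)$ and of $\gamma(t)$ under $Q$. For an $N$-tuple of paths $\bg=(\gamma_1,\dots,\gamma_N)$, let
\[
Q_\bg=\frac1N\sum_j\delta_{\gamma_j},\qquad Q_\bg^{-i}=\frac1{N-1}\sum_{j\ne i}\delta_{\gamma_j}.
\]
We call $\bg$ {\it collision-free} if it satisfies the inequalities in \eqref{hard}.

\paragraph{Assumptions (H)}
\begin{itemize}
\item[(H1)] $d\ge2$, $\eps_N>0$ and $N\eps_N^d\to\lambda\in[0,\infty)$.
\item[(H2)] The functions $l:\R^{2d}\to\R$ and $F,G:\cP_1(\R^{2d})\times\R^{2d}\to\R$ are bounded and continuous.
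\item[(H3)] The probability measure $m_0$ on $\R^{2d}$ has compact support. The points $z_i^N$, $1\le i\le N$, belong to $\supp m_0$, and $\frac1N\sum_i\delta_{z^N_i}\to m_0$ narrowly.
\end{itemize}

Let ${\sf n}(s)$ be the largest number of points of $[0,s]^d$ with mutual distances at least $1$, and let
\[
c_d=\lim_{s\to\infty}{\sf n}(s)/s^d .
\]
The optimal sphere packing density is $c_d$ times the volume of a ball of diameter $1$. The {\it packing bound} is the inequality between measures
\begin{equation}\label{bound}
\lambda\,\rho_Q(t)\le c_d\,dx\qquad\text{for all }t\in[0,T].
\end{equation}

\begin{theorem}\label{thm:main}
Assume {\rm(H1)} and let $k\ge1$. Let $Q$ be a probability measure with compact support in $C^k$. Let $\bar\bg^N$ be $N$-tuples of paths in $\supp Q$ such that $Q_{\bar\bg^N}\to Q$ narrowly. The following are equivalent:
\begin{enumerate}
\item $Q$ satisfies the packing bound \eqref{bound};
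\item for all large $N$ there is a collision-free $N$-tuple $\bg^N$ of smooth paths, such that
\[
\lim_{N\to\infty}\ \max_{1\le i\le N}\|\gamma_i^N-\bar\gamma_i^N\|_{C^k}=0 .
\]
\end{enumerate}
\end{theorem}

The theorem is false for $d=1$, where collision-free agents keep their order.

We now turn to the game. The cost of a path $\gamma$ in a population $Q\in\cP_1(C^1)$ is that of \cite{AMMT}, namely $J(\gamma,Q)=A(\gamma)+B(\gamma,Q)$, where
\begin{align*}
A(\gamma)&=\frac12\int_0^T\big(|\gamma''|^2+|\gamma'|^2\big)\,dt\qquad(A=+\infty\text{ on }C^1\setminus H^2),\\
B(\gamma,Q)&=\int_0^T\big(l+F[m_Q(t)]\big)(z_t(\gamma))\,dt+G[m_Q(T)](z_T(\gamma)).
\end{align*}
Player $i$ pays $J(\gamma_i,Q^{-i}_\bg)$.

The hypotheses of \cite{AMMT} add the following to (H2): the functions $l$, $F[m]$, $G[m]$ are bounded in $C^2(\R^{2d})$ uniformly in $m$, the map $m\mapsto F[m]$ is Lipschitz into $C^2(\R^{2d})$, and $m_0$ has a compactly supported H\"older density. Under these hypotheses, \cite[Theorem 2.1 and Section 3]{AMMT} gives a solution $(u,m)$ of \eqref{MFG} with the following properties.
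\begin{itemize}
\item $u$ is the value function of the cost associated with $m$, and is locally Lipschitz.
\item For a.e.\ initial state $z=(x,v)$ there is a unique optimal path $\bar\gamma_z$, and $\|\bar\gamma_z''\|_{C^1}\le C(1+|v|)$.
\item $m$ is bounded, and $m(t)$ is the image of $m_0$ under $z\mapsto z_t(\bar\gamma_z)$.
\end{itemize}
Hence $m$ has compact support, $\rho=\int m\,dv$ is bounded, and
\[
\lambda_*:=c_d\big/\sup_{t}\|\rho(\cdot,t)\|_{L^\infty}>0 .
\]

\begin{theorem}\label{thm:nash}
Assume {\rm(H1)} and let $(u,m)$ be as above.
\begin{enumerate}
\item Let $\lambda\le\lambda_*$, and let $Z_1,Z_2,\dots$ be independent with law $m_0$. Almost surely, there are collision-free $\bg^N$ and numbers $\delta_N\to0$ such that $\max_i\|\gamma_i^N-\bar\gamma_{Z_i}\|_{C^2}\to0$ and
\[
J(\gamma_i^N,Q^{-i}_{\bg^N})\le J(\xi,Q^{-i}_{\bg^N})+\delta_N
\]
for every $i$ and every $\xi\in H^2$ with the same initial state as $\gamma_i^N$, even if $\xi$ collides with other agents.
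\item If $\lambda>\lambda_*$, no collision-free sequence satisfies $\rho_{Q_{\bg^N}}(t)\to\rho(\cdot,t)\,dx$ narrowly for all $t$.
\end{enumerate}
\end{theorem}

For general $\lambda$, we regard \eqref{hard} as a constraint shared by the players. Let $\cS_N(r)$ be the set of collision-free $\bg\in(H^2)^N$ such that $|z_0(\gamma_i)-z_i^N|\le r$ for all $i$. Let $\cA$ be the convex set of $Q\in\cP_2(H^2)$ which satisfy $m_Q(0)=m_0$ and \eqref{bound}. We set
\[
\cJ_N(\bx,\bg)=\frac1N\sum_{i=1}^NJ(\xi_i,Q_\bg^{-i}),\qquad
\cJ(Q',Q)=\int J(\gamma,Q)\,dQ'(\gamma).
\]

\begin{definition}\label{def:eq}
\begin{enumerate}
\item An element $\bg$ of $\cS_N(r)$ is a {\it Nash equilibrium} if no player can lower its cost by changing only its own path while remaining in $\cS_N(r)$.
\item It is a {\it $\delta$-normalized equilibrium} if $\cJ_N(\bg,\bg)\le\cJ_N(\bx,\bg)+\delta$ for all $\bx\in\cS_N(r)$.
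\item A measure $Q\in\cA$ is a {\it congested equilibrium} if $\cJ(Q,Q)\le\cJ(Q',Q)$ for all $Q'\in\cA$.
\end{enumerate}
\end{definition}

Normalized equilibria go back to Rosen \cite{R} and are a standard notion for games with shared constraints. For $\delta=0$ they are Nash equilibria. The third notion is the variational form of an MFG with a density constraint, the price $p$ of the Introduction being the formal multiplier of \eqref{bound}; compare \cite{CMS}.

\begin{theorem}\label{thm:limit}
Assume {\rm(H)} and $\cA\neq\emptyset$. Then congested equilibria exist. Moreover, there is a sequence $r_N^*\to0$ such that the following holds in $\cS_N(r_N)$ whenever $r_N\ge r_N^*$ and $r_N\to0$. Limits are taken in $\cP_1(C^1)$.
\begin{enumerate}
\item If $\bg^N$ are $\delta_N$-normalized equilibria with $\delta_N\to0$, then $(Q_{\bg^N})$ is relatively compact and its limit points are congested equilibria. Conversely, every congested equilibrium is the limit of such a sequence.
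\item The optimal social costs converge:
\[
\min_{\bg\in\cS_N(r_N)}\cJ_N(\bg,\bg)\longrightarrow\min_{Q\in\cA}\cJ(Q,Q).
\]
Along subsequences, the empirical measures of minimizers converge to minimizers.
\item Suppose that $F$ and $G$ both have the form $\int W(z,z')\,dm(z')$, with bounded, continuous, symmetric kernels. Then, for large $N$, there are exact Nash equilibria whose empirical measures converge along subsequences to congested equilibria.
\end{enumerate}
\end{theorem}

\begin{proposition}\label{prp:unique}
Suppose in addition that, for all $m_1\neq m_2$,
\[
\int(F[m_1]-F[m_2])\,d(m_1-m_2)>0,\qquad\int(G[m_1]-G[m_2])\,d(m_1-m_2)\ge0 .
\]
Then all congested equilibria $Q$ have the same $m_Q$. In the setting of Theorem \ref{thm:nash} with $\lambda\le\lambda_*$, it is the density $m$ which solves \eqref{MFG}.
\end{proposition}

\begin{remark}
The set $\cA$ is nonempty if $m_0$ has a continuous density with $\lambda\int m_0\,dv<c_d$ everywhere. Indeed, the free motion $x+tv$ has a bounded spatial density, which satisfies \eqref{bound} on some interval $[0,\tau]$. It suffices to multiply these paths by a smooth function $D(t)\ge1$ which equals $1$ near $0$ and is large on $[\tau,T]$.
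\end{remark}

\begin{remark}
The corrections are coordinated among the agents, and we obtain no rate of convergence. We make no claim about arbitrary Nash equilibria of the hard-sphere game, in which a player may be blocked by its neighbors.
\end{remark}

\section{The separation of crossing streams}\label{sec:streams}

In this section and the next, $d\ge2$ and $k\ge1$ are fixed. We write $|E|$ for the Lebesgue measure of $E$, $(e_i)$ for the canonical basis, and $\{s\}=s-\lfloor s\rfloor$ for the fractional part of $s$. Smooth functions on $[0,T]$ are extended smoothly to $\R$ when needed.

\begin{definition}
A {\it stream} is a triple $S=(K,X,f)$ with the following properties. The set of {\it labels} $K\subset\R^d$ is compact, and $f:K\to[0,\infty)$ is continuous. The map $X$ is smooth from a neighborhood of $[0,T]\times K$ in $\R^{1+d}$ to $\R^d$. For each $t\in[0,T]$, $X(t,\cdot)$ is injective on $K$ and $\det D_aX(t,\cdot)>0$ on $K$.

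The stream is {\it dominated} by a positive continuous function $R(t,x)$ if
\begin{equation}\label{dom}
f(a)<R(t,X(t,a))\,\det D_aX(t,a)\qquad\text{on }[0,T]\times K .
\end{equation}
A stream $(K',X',f|_{K'})$ is an {\it $\eta$-perturbation} of $S$ if
\[
K'\subset K,\qquad|K\setminus K'|\le\eta,\qquad\sup_{a\in K'}\|X'(\cdot,a)-X(\cdot,a)\|_{C^k}\le\eta .
\]
\end{definition}

Condition \eqref{dom} says that the density transported from $f$ by $X$ is less than $R$. By compactness it holds with a uniform margin. The errors of successive perturbations add up. Note that a perturbation is required to be small only in its time derivatives.

The map $(t,a)\mapsto(t,X(t,a))$ is injective on the compact set $[0,T]\times K$ and is a local diffeomorphism there. It is therefore a diffeomorphism on an open neighborhood of that set, which we denote by $\Omega$.

The central step of the paper is the following result.

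\begin{proposition}\label{prp:two}
Let $R_1,R_2$ be smooth positive functions on $\R^{1+d}$. Let $(K,X,f)$ be a stream dominated by $R_1$. Let $(L,Y,g)$ be a stream dominated by $R_2$, of the form $Y(t,b)=b+\gamma(t)$. For every $\eta>0$, these streams have $\eta$-perturbations $(K',X',f)$ and $(L',Y',g)$, both dominated by $R_1+R_2$, such that
\[
X'(t,K')\cap Y'(t,L')=\emptyset\qquad\text{for all }t\in[0,T].
\]
\end{proposition}

Subtracting $\gamma(t)$ from all paths and replacing $R_n(t,x)$ by $R_n(t,x+\gamma(t))$, we may assume that the second stream is at rest: $Y(t,b)=b$. The next three subsections localize the collisions, construct a phase near each of them, and carry out the lamination.

\subsection{Localization of the collisions}

\begin{lemma}\label{lem:top}
\begin{enumerate}
\item For every $\eta>0$, a compact set $K\subset\R^d$ contains a totally disconnected compact set $K'$ with $|K\setminus K'|\le\eta$.
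\item Let $Z$ be a totally disconnected compact subset of a Euclidean space, and let $V_z$ be an open neighborhood of each $z\in Z$. There are finitely many disjoint open sets $O_\ell$, each contained in some $V_z$, and functions $\chi_\ell\in C_c^\infty(O_\ell;[0,1])$ such that $\sum_\ell\chi_\ell=1$ near $Z$. The sets $Z\cap O_\ell$ are compact and partition $Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
For point 1, remove the null set of points having a rational coordinate, and use inner regularity. For point 2, recall that $Z$ has a basis of sets which are both open and closed in $Z$. Hence it has a finite partition into compact sets, each contained in some $V_z$. Take disjoint neighborhoods of these sets, and cutoff functions.
\end{proof}

We say that a stream $S=(K,X,f)$ is {\it transversal} to a compact set $L$ if $K$ and $L$ are totally disconnected and $\partial_tX\ne0$ on $[0,T]\times K$. In this case the compact set of collisions
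\[
Z(S,L)=\{(t,a)\in[0,T]\times K:\ X(t,a)\in L\}
\]
is totally disconnected. Indeed, on a connected subset both $a$ and $X(t,a)$ are constant, and then so is $t$, because $\partial_tX\neq0$.

\begin{lemma}\label{lem:trans}
Let $S$ be dominated by $R_1$, let $L$ be compact and let $\eta>0$. There are a compact set $L'\subset L$ with $|L\setminus L'|\le\eta$ and an $\eta$-perturbation of $S$ which is dominated by $R_1$ and transversal to $L'$.
\end{lemma}

\begin{proof}
Consider the closed set of pairs $(a,w)\in K\times\R^d$ such that $\partial_tX(t,a)+w=0$ for some $t\in[0,T]$. For fixed $a$, its section is the image of a smooth curve, which is a null set since $d\ge2$. By Fubini's theorem, there are arbitrarily small $w$ whose section $E_w\subset K$ is null. Replace $X$ by $X+tw$, which preserves \eqref{dom} for small $w$. Then restrict the labels to a large compact subset of $K\setminus E_w$, and apply Lemma \ref{lem:top}-(1) to this subset and to $L$.
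\end{proof}

\subsection{Construction of a common phase}

Let $\cG_r$ be the set of $a\in\R^d$ with at least one coordinate in $r\Z$. We shall twice use small relabellings which jump across $\cG_r$.

\begin{lemma}\label{lem:relabel}
Let $(K,X,f)$ be a stream. For small $r>0$, let $\varphi_r:\R^{1+d}\to\R^d$ be smooth on $\R\times(\R^d\setminus\cG_r)$. Suppose that $\varphi_r(t,\cdot)$ is injective for $t\in[0,T]$, with positive Jacobian determinant off $\cG_r$, and that
\[
\|\varphi_r(\cdot,a)-a\|_{C^k}\le Cr\qquad\text{for }a\in K\setminus\cG_r .
\]
Given $\eta>0$, for all small $r$ the map $X'(t,a)=X(t,\varphi_r(t,a))$ defines an $\eta$-perturbation on a suitable compact set $K'\subset K\setminus\cG_r$.
\end{lemma}

\begin{proof}
For small $r$, the points $(t,\varphi_r(t,a))$ remain in a fixed compact subset of $\Omega$. Hence $X'(t,\cdot)$ is injective and has positive Jacobian determinant. The chain rule gives $\|X'(\cdot,a)-X(\cdot,a)\|_{C^k}=O(r)$ uniformly on $K\setminus\cG_r$. Since $\cG_r$ is null, we may then choose $K'$ with $|K\setminus K'|\le\eta$.
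\end{proof}

\begin{lemma}\label{lem:phase}
Let $S=(K,X,f)$ be dominated by $R_1$ and transversal to $L$. For every $\eta>0$, it has an $\eta$-perturbation $S'=(K',X',f)$, dominated by $R_1$ and transversal to $L$, with the following property. For each $(t_0,a_0)\in Z(S',L)$, there are an index $j$ and a smooth function $\theta(x)$, defined near $X'(t_0,a_0)$, such that
\begin{equation}\label{phase}
\theta(X'(t,a))=a_j\qquad\text{for all $(t,a)$ near $(t_0,a_0)$ in $\R^{1+d}$.}
\end{equation}
\end{lemma}

Thus $\theta$ is locally constant along the trajectories of $S'$. Since it does not depend on time, it is also constant along those of the stream at rest.

\begin{proof}
Fix $z=(\bar t,\bar a)\in Z(S,L)$. The vector $w=(D_aX)^{-1}\partial_tX$, evaluated at $z$, is nonzero. Choose $i$ with $w_i\ne0$, and choose $j\ne i$. The map $(t,a)\mapsto(a_i,X(t,a))$ is a local diffeomorphism at $z$. Indeed, a vector $(\tau,\alpha)$ in the kernel of its differential satisfies $\alpha=-\tau w$ and $\alpha_i=0$, so it vanishes. There is therefore a smooth function $\Theta(s,x)$ such that
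\begin{equation}\label{Theta}
\Theta(a_i,X(t,a))=a_j\qquad\text{near }z .
\end{equation}
Consider the equation
\begin{equation}\label{zeta}
\Theta\big(s,X(t,a+\zeta e_j)\big)=a_j
\end{equation}
in the unknown $\zeta\in\R$. When $s=a_i$, its left-hand side equals $a_j+\zeta$, by \eqref{Theta} and because $j\neq i$. The implicit function theorem gives a smooth solution $\zeta(s,t,a)$, defined for $(t,a)$ in a neighborhood $V_z$ of $z$ and for $|s-a_i|$ small, which vanishes when $s=a_i$. Hence
\begin{equation}\label{hadamard}
\zeta(s,t,a)=(a_i-s)\,\psi(s,t,a)\qquad\text{with $\psi$ smooth.}
\end{equation}

Apply Lemma \ref{lem:top}-(2) to $Z(S,L)$ and the sets $V_z$. On each $O_\ell$, with the corresponding $i$, $j$ and $\zeta$, put
\[
\varphi_r(t,a)=a+\chi_\ell(t,a)\,\zeta\big(r\lfloor a_i/r\rfloor,t,a\big)\,e_j ,
\]
and put $\varphi_r(t,a)=a$ elsewhere. By \eqref{hadamard}, the displacement is $O(r)$, as are its derivatives in $t$ up to order $k$ and its derivative in $a_j$.

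For small $r$ and fixed $t$, the modification made in one set $O_\ell$ is therefore an increasing bijection of every line parallel to $e_j$. It is the identity outside the time section of $O_\ell$, so it maps this section onto itself. The sets $O_\ell$ being disjoint, $\varphi_r(t,\cdot)$ is a bijection of $\R^d$. Only the coordinate $a_j$ changes in $O_\ell$, so
\[
\det D_a\varphi_r=1+O(r)\qquad\text{off }\cG_r .
\]
Lemma \ref{lem:relabel} now provides $S'$. Both $\det D_aX'-\det D_aX$ and $\partial_tX'-\partial_tX$ are $O(r)$. Hence domination and transversality persist for small $r$.

If $(t_0,a_0)\in Z(S',L)$, then ${\rm dist}(X(t_0,a_0),L)=O(r)$. By compactness, for small $r$ all such points lie in the interior of the set where $\sum_\ell\chi_\ell=1$. Since $a_0\notin\cG_r$, the number $s=r\lfloor a_i/r\rfloor$ is constant for $a$ near $a_0$. Equation \eqref{zeta} then gives \eqref{phase} with $\theta=\Theta(s,\cdot)$.
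\end{proof}

\subsection{Lamination}

\begin{proof}[Proof of Proposition \ref{prp:two}]
By Lemmas \ref{lem:trans} and \ref{lem:phase}, we may assume that $S=(K,X,f)$ is transversal to $L$ and itself has property \eqref{phase}. The set
\[
\Sigma=\{(t,x):\ t\in[0,T],\ x\in X(t,K)\cap L\}
\]
is homeomorphic to $Z(S,L)$, hence compact and totally disconnected.

\medskip\noindent{\it Step 1: local coordinates.}
Let $(t_0,x_0)\in\Sigma$, and let $\theta$ and $j$ be given by \eqref{phase}. Differentiating \eqref{phase} in $a$ shows that $D\theta(x_0)\ne0$. Thus $\theta$ is the last component of a chart $y=\Xi(x)$ defined on a ball $U\ni x_0$. Since $(t,a)\mapsto(t,X(t,a))$ is a diffeomorphism on $\Omega$, there is a neighborhood $V\subset\R\times U$ of $(t_0,x_0)$ such that
\begin{equation}\label{phase2}
\theta(X(t,a))=a_j\qquad\text{whenever }(t,a)\in\Omega\text{ and }(t,X(t,a))\in V .
\end{equation}
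Apply Lemma \ref{lem:top}-(2) to $\Sigma$ and these neighborhoods. We obtain disjoint sets $O_\ell$, each with its own $U,\Xi,\theta,j$, and a cutoff $\chi=\sum_\ell\chi_\ell$.

Let $R=R_1+R_2$. Choose $\beta\in(0,1/2)$ such that
\begin{equation}\label{margin}
f(a)\le(1-2\beta)R_1(t,X(t,a))\det D_aX(t,a),\qquad g(b)\le(1-2\beta)R_2(t,b)
\end{equation}
for $t\in[0,T]$, $a\in K$, $b\in L$. Define the compression factors
\[
\kappa_n=1-\chi+(1-\beta)\chi\,\frac{R_n}R,\qquad n=1,2 .
\]
They satisfy
\begin{equation}\label{kappa}
(1-\beta)\frac{R_n}R\le\kappa_n\le1\quad\text{everywhere},\qquad
\kappa_1+\kappa_2=1-\beta\quad\text{near }\Sigma .
\end{equation}
All these objects are now fixed, and we introduce a thickness $\delta\to0$.

\medskip\noindent{\it Step 2: the deformations.}
In the chart of $O_\ell$, regard $\kappa_n|_{O_\ell}$ as a function of $(t,y)$, extended by $1$ to $\R^{1+d}$. Write $y=(\hat y,\delta(q+\sigma))$ with $\hat y\in\R^{d-1}$, $q\in\Z$ and $0<\sigma<1$, and set
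\begin{align*}
P_1(t,y)&=\Big(\hat y,\ \delta\big(q+\sigma\kappa_1(t,y)\big)\Big),\\
P_2(t,y)&=\Big(\hat y,\ \delta\big(q+1-(1-\sigma)\kappa_2(t,y)\big)\Big).
\end{align*}
Both maps send each open layer $\delta q<y_d<\delta(q+1)$ into itself. The first compresses it toward its bottom, and the second toward its top. The derivative of the last component of $P_n$ with respect to $y_d$ is $\kappa_n+O(\delta)$. So, for small $\delta$, $P_n(t,\cdot)$ is injective and has Jacobian determinant $\kappa_n+O(\delta)$.

Let $\widetilde P_n(t,x)=\Xi^{-1}(P_n(t,\Xi(x)))$ if $(t,x)\in O_\ell$ and $\theta(x)\notin\delta\Z$, and let $\widetilde P_n(t,x)=x$ outside $\bigcup_\ell O_\ell$. Only points of the compact set $\supp\chi$ move, and they move by $O(\delta)$. For small $\delta$ they therefore stay in their own set $O_\ell$. It follows that $\widetilde P_n(t,\cdot)$ is injective on its domain, with
\begin{equation}\label{jac}
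\widetilde P_n(t,x)=x+O(\delta),\qquad\det D_x\widetilde P_n(t,x)=\kappa_n(t,x)+O(\delta).
\end{equation}

Choose a compact set $K'\subset K\setminus\cG_\delta$, and a compact set $L'\subset L$ which avoids the finitely many null sets $\{x\in U:\theta(x)\in\delta\Z\}$. We can do so with $|K\setminus K'|\le\eta$ and $|L\setminus L'|\le\eta$. Put
\[
X'(t,a)=\widetilde P_1(t,X(t,a)),\qquad Y'(t,b)=\widetilde P_2(t,b).
\]
By \eqref{phase2}, these maps are well defined and smooth near $[0,T]\times K'$ and $[0,T]\times L'$ respectively. Hence they define streams. The estimates below do not depend on the choice of $K'$ and $L'$.

\medskip\noindent{\it Step 3: the corrections are small in $C^k$.}
While $(t,X(t,a))\in O_\ell$, relation \eqref{phase2} gives
\[
\Xi(X'(t,a))=\Xi(X(t,a))-\delta\{a_j/\delta\}\,\big(1-\kappa_1(t,X(t,a))\big)\,e_d .
\]
The factor $\delta\{a_j/\delta\}$ is at most $\delta$ and does not depend on $t$. All the other functions on the right are smooth and independent of $\delta$. Therefore $\|X'(\cdot,a)-X(\cdot,a)\|_{C^k}=O(\delta)$. Similarly, while $(t,b)\in O_\ell$,
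\[
\Xi(Y'(t,b))=\Xi(b)+\delta\big(1-\{\theta(b)/\delta\}\big)\big(1-\kappa_2(t,b)\big)\,e_d ,
\]
so $\|Y'(\cdot,b)-b\|_{C^k}=O(\delta)$. For small $\delta$, both streams are $\eta$-perturbations.

\medskip\noindent{\it Step 4: domination.}
By \eqref{margin}, \eqref{kappa} and \eqref{jac},
\[
f\le\frac{1-2\beta}{1-\beta}\,(R\kappa_1)(t,X)\det D_aX
=\frac{1-2\beta}{1-\beta}\,\big(1+O(\delta)\big)\,R(t,X')\det D_aX' .
\]
Hence the first stream is dominated by $R$ for small $\delta$. The same computation applies to the second.

\medskip\noindent{\it Step 5: there are no collisions.}
Suppose that $X'(t,a)=Y'(t,b)$ with $a\in K'$ and $b\in L'$, and put $x=X(t,a)$. Then $|x-b|=O(\delta)$. By compactness, the distances from $(t,x)$ and $(t,b)$ to $\Sigma$ tend to zero with $\delta$, uniformly in $t,a,b$. For small $\delta$, both points thus lie in the same $O_\ell$, in the region where $\chi=1$.

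Since layers are preserved, $x$ and $b$ lie in the same layer. Let $\sigma$ and $\sigma'$ be their fractional heights in it. Equality of the last coordinates of their images gives
\[
1=\sigma\kappa_1(t,x)+(1-\sigma')\kappa_2(t,b)\le\kappa_1(t,x)+\kappa_2(t,b)=1-\beta+O(\delta).
\]
This is impossible for small $\delta$.
\end{proof}

\subsection{Finitely many streams}

Let $\gamma_1,\dots,\gamma_n$ be smooth paths, and let $f_1,\dots,f_n\in C^\infty_c(\R^d)$ be nonnegative. Choose vectors $p_j$ such that the sets $K_j=p_j+\supp f_j$ are disjoint, and let $K=\bigcup_jK_j$. For $a$ in or near $K_j$, set
\[
f(a)=f_j(a-p_j),\qquad X^0(t,a)=\gamma_j(t)+a-p_j .
\]

\begin{proposition}\label{prp:merge}
Suppose that $\sum_jf_j(x-\gamma_j(t))<c_d$ on $[0,T]\times\R^d$. For every $\eta>0$, there is a stream $(K',X,f)$, dominated by the constant $c_d$, such that $K'\subset K$, $|K\setminus K'|\le\eta$ and $\|X(\cdot,a)-X^0(\cdot,a)\|_{C^k}\le\eta$ for all $a\in K'$.
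\end{proposition}

\begin{proof}
Let $R_j(t,x)=f_j(x-\gamma_j(t))+\sigma$, with $\sigma>0$ so small that $\sum_jR_j<c_d$ on $[0,T]\times\R^d$. The stream $(K_j,X^0,f)$ moves by translation and is dominated by $R_j$.

Suppose that the first $j-1$ of these streams have been replaced by a single stream dominated by $R_1+\dots+R_{j-1}$. Apply Proposition \ref{prp:two} to this stream and to the $j$th one, with error $\eta/(2n)$. The two resulting streams have disjoint label sets and never meet. Their union is thus a stream, and it is dominated by $R_1+\dots+R_j$. The result follows by induction.
\end{proof}

\section{From streams to hard spheres}\label{sec:spheres}

We first record the two properties of $c_d$ that we need. A set is {\it $s$-separated} if its points are at mutual distances at least $s$.

\begin{lemma}\label{lem:static}
\begin{enumerate}
\item For every $s>0$, a compact set $E\subset\R^d$ contains an $s$-separated set with at least $c_ds^{-d}|E|$ points.
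\item Assume {\rm(H1)}. If the empirical measures of $\eps_N$-separated sets of $N$ points converge narrowly to $\rho$ along a subsequence, then $\lambda\rho\le c_d\,dx$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Repeat an optimal configuration in $[0,M]^d$ with period $M+1$, and dilate it by $s$. On average over its translates, this set has ${\sf n}(M)(M+1)^{-d}s^{-d}|E|$ points in $E$. The largest size of an $s$-separated subset of $E$ is at least this number. Let $M\to\infty$.

2. An open cube $E$ of side $s$ contains at most ${\sf n}(s/\eps_N)$ of the points. Hence $\lambda\rho(E)\le\lim\eps_N^d\,{\sf n}(s/\eps_N)=c_d|E|$. The inequality extends to Borel sets by covering them with open cubes.
\end{proof}

A dense packing cannot simply be carried along by a stream, since the stream may contract some directions even when it preserves volume. We remove this anisotropy by letting thin slices of labels slide along one another.

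\begin{lemma}\label{lem:slip}
Let $(K,X,f)$ be a stream and let $M:[0,T]\to SL_d(\R)$ be smooth. For every $\eta>0$, there is an $\eta$-perturbation $(K',X',f)$ such that
\[
|D_aX'(t,a)-D_aX(t,a)M(t)|\le\eta\qquad\text{on }[0,T]\times K'.
\]
\end{lemma}

\begin{proof}
For $i\ne j$, let $E_{ij}(\mu)$ be the shear $a\mapsto a+\mu a_je_i$. Suppose first that $M(t)=E_{ij}(\mu(t))$ with $\mu$ smooth, and set
\[
\varphi_r(t,a)=a+r\{a_j/r\}\,\mu(t)\,e_i .
\]
This map satisfies the hypotheses of Lemma \ref{lem:relabel}, and $D_a\varphi_r=M(t)$ off $\cG_r$. Hence $D_aX'=D_aX(t,\varphi_r)M(t)=D_aX\,M+O(r)$, as required.

Suppose that the lemma holds for $M_1$ and for $M_2$, for all streams. Applying it first with $M_1$ and then with $M_2$, with small enough errors, proves it for $M_1M_2$. It remains to write $M$ as a finite product of shears with smooth coefficients. We have
\[
M(t)=M(0)\prod_{q=1}^nM\big((q-1)t/n\big)^{-1}M(qt/n),
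\]
with the factors in increasing order of $q$. The constant matrix $M(0)$ is a product of shears, by Gaussian elimination. For large $n$, each factor of the product is uniformly close to the identity. It is then the product of a lower unipotent, a positive diagonal and an upper unipotent matrix, all smooth in $t$.

The unipotent factors are products of shears with smooth coefficients. The diagonal factor has determinant one, so it is a product of matrices ${\rm diag}(\mu,1/\mu)$ acting on two coordinates, with $\mu>0$ smooth. Finally,
\[
{\rm diag}(\mu,1/\mu)=E_{12}(\mu)\,E_{21}(-1/\mu)\,E_{12}(\mu-1)\,E_{21}(1)\,E_{12}(-1).\qedhere
\]
\end{proof}

\begin{proposition}\label{prp:pack}
Let $(K,X,f)$ be a stream dominated by $c_d$, and let $K_1,\dots,K_n$ be disjoint compact sets covering $K$. For every $\eta>0$, there is an $\eta$-perturbation $(K',X',f)$ with the following property. For all small $\eps>0$, there is a finite set $\Lambda_\eps\subset K'$ such that
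\begin{align*}
&|X'(t,a)-X'(t,b)|\ge\eps&&\text{for all }t\in[0,T]\text{ and all }a\ne b\text{ in }\Lambda_\eps,\\
&\#(\Lambda_\eps\cap K_j)\ge\eps^{-d}\int_{K'\cap K_j}f\,da&&\text{for }j=1,\dots,n .
\end{align*}
\end{proposition}

\begin{proof}
By Lemma \ref{lem:top}-(1), we may assume that $K$ is totally disconnected. Let $s(t,a)=(\det D_aX(t,a))^{1/d}$, and fix $a_0\in K$. By \eqref{dom}, there is $q>0$ such that $f(a_0)<c_dq^d$ and $q<\min_ts(t,a_0)$. The matrix $M(t)=s(t,a_0)D_aX(t,a_0)^{-1}$ belongs to $SL_d(\R)$. For all $a\in K$ near $a_0$, all $t$ and all unit vectors $e$, we have
\begin{equation}\label{expand}
f(a)<c_dq^d,\qquad|D_aX(t,a)M(t)e|>q .
\end{equation}
By Lemma \ref{lem:top}-(2), $K$ splits into finitely many compact pieces $E_\ell$, each contained in one $K_j$, on which \eqref{expand} holds with some $q_\ell$ and $M_\ell$.

Apply Lemma \ref{lem:slip} to each piece, with the matrix $M_\ell$. The images of different pieces stay a positive distance apart. So, if the errors are small enough, we obtain an $\eta$-perturbation of the whole stream, with $K'=\bigcup_\ell E'_\ell$ and $|D_aX'e|>q_\ell$ on $[0,T]\times E'_\ell$ for all unit vectors $e$.

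By compactness and Taylor's formula, there is $r_0>0$ such that
\[
|X'(t,a)-X'(t,b)|\ge q_\ell|a-b|\qquad\text{if }a,b\in E'_\ell\text{ and }|a-b|\le r_0 .
\]
For all other pairs of labels in $K'$, injectivity and compactness give $|X'(t,a)-X'(t,b)|\ge\eps_0$, for some $\eps_0>0$.

Let $\eps\le\eps_0$. By Lemma \ref{lem:static}-(1), each $E'_\ell$ contains an $(\eps/q_\ell)$-separated set whose cardinality is at least
\[
c_dq_\ell^d\,\eps^{-d}|E'_\ell|\ge\eps^{-d}\int_{E'_\ell}f\,da .
\]
The union of these sets is the required $\Lambda_\eps$.
\end{proof}

We now combine Propositions \ref{prp:merge} and \ref{prp:pack}.

\begin{proposition}\label{prp:finite}
Assume {\rm(H1)}, and let $Q\in\cP_1(C^1)$ satisfy \eqref{bound}. For each $h\in(0,1)$ there is $\tau\in(0,h)$ with the following property. Let $\nu=\sum_{j=1}^nw_j\delta_{\gamma_j}$ be a probability measure, with $w_j\ge0$ and $\gamma_j$ smooth, such that ${\bf d}_1(\nu,Q)\le\tau$. Let $N=N_1+\dots+N_n$ with $N_j/N\to w_j$, possibly along a subsequence. Then, for large $N$, there is a collision-free $N$-tuple of smooth paths, made of $n$ groups of sizes $N_j$, such that every path in the $j$th group is within $2h$ of $(1+h)\gamma_j$ in $C^k$.
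\end{proposition}

\begin{proof}
Let $\omega$ be a smooth probability density supported in the ball of radius $h$ centered at $0$. By \eqref{bound}, for all $(t,x)$,
\begin{align*}
\lambda\sum_jw_j\,\omega\big(x-(1+h)\gamma_j(t)\big)
&\le\lambda\int\omega\big(x-(1+h)\gamma(t)\big)\,dQ(\gamma)+2\lambda\tau\|D\omega\|_\infty\\
&\le c_d(1+h)^{-d}+2\lambda\tau\|D\omega\|_\infty .
\end{align*}
Fix $\tau$ so that the last quantity is less than $c_d$. For small $\sigma>0$, Proposition \ref{prp:merge} applies to the paths $(1+h)\gamma_j$ and the functions $f_j=(\lambda w_j+\sigma)\omega$. Apply Proposition \ref{prp:pack} to the resulting stream, with $\eps=\eps_N$.

If the errors in these two propositions are small enough, we obtain $\eps_N$-separated paths, in $n$ groups. The $j$th group has at least $\eps_N^{-d}(\lambda w_j+\sigma/2)$ members, all within $2h$ of $(1+h)\gamma_j$. Since $N_j\eps_N^d\to\lambda w_j$, for large $N$ we can keep exactly $N_j$ of them.
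\end{proof}

\section{Proof of the main results}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If point 2 holds, then $Q_{\bg^N}\to Q$, and Lemma \ref{lem:static}-(2) gives point 1.

Conversely, assume \eqref{bound}. Let $D_N$ be the infimum of $\max_i\|\gamma_i-\bar\gamma^N_i\|_{C^k}$ over the smooth collision-free $N$-tuples. Fix $h\in(0,1)$, and take $\tau$ from Proposition \ref{prp:finite}. Partition the compact set $\supp Q$ into finitely many nonempty sets $E_j$, each lying within $C^k$-distance $\tau$ of a smooth path $\gamma_j$. Let $N_j$ be the number of indices $i$ with $\bar\gamma_i^N\in E_j$.

Take a subsequence along which $D_N$ tends to its upper limit and each $N_j/N$ converges to some $w_j$. We have ${\bf d}_1(\sum_j\frac{N_j}N\delta_{\gamma_j},Q_{\bar\bg^N})\le\tau$, and therefore ${\bf d}_1(\sum_jw_j\delta_{\gamma_j},Q)\le\tau$. Apply Proposition \ref{prp:finite}, and give the paths of the $j$th group to the agents with $\bar\gamma_i^N\in E_j$. We obtain
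\[
\limsup_N D_N\le2h+h\max_j\|\gamma_j\|_{C^k}+\tau\le h\Big(4+\max_{\gamma\in\supp Q}\|\gamma\|_{C^k}\Big).
\]
Since $h$ is arbitrary, $D_N\to0$.
\end{proof}

We shall use three elementary facts about the cost. The functional $A$ is lower semicontinuous on $C^1$. The sets
\[
\Gamma_M=\{\gamma:\ |z_0(\gamma)|\le M,\ A(\gamma)\le M\}
\]
are compact in $C^1$. Finally, by (H2) and dominated convergence, $B$ is bounded and continuous on $C^1\times\cP_1(C^1)$. In particular,
\begin{equation}\label{unif}
Q_n\to Q\text{ in }\cP_1(C^1)\quad\Longrightarrow\quad
B(\cdot,Q_n)\to B(\cdot,Q)\text{ uniformly on each }\Gamma_M .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:nash}]
Point 2 follows from Lemma \ref{lem:static}-(2).

For point 1, let $Q$ be the law of $\bar\gamma_{Z_1}$. It is carried by a bounded subset of $C^3$, so it has compact support in $C^2$. Moreover $m_Q=m$, and \eqref{bound} holds because $\lambda\le\lambda_*$. Almost surely, all the paths $\bar\gamma_{Z_i}$ lie in $\supp Q$ and their empirical measures converge to $Q$. Theorem \ref{thm:main} with $k=2$ then provides $\bg^N$, and $\max_i{\bf d}_1(Q_{\bg^N}^{-i},Q)\to0$.

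Since $B$ is bounded, a fixed set $\Gamma_M$ contains all the paths $\gamma_i^N$ and $\bar\gamma_{Z_i}$, as well as all profitable deviations. Let $\xi\in\Gamma_M$ have the same initial state as $\gamma_i^N$. By \eqref{unif} and the continuity of $u$, uniformly in $i$ and $\xi$,
\begin{align*}
J(\xi,Q_{\bg^N}^{-i})&\ge J(\xi,Q)-o(1)\ge u(z_0(\gamma_i^N),0)-o(1)\ge u(Z_i,0)-o(1)\\
&=J(\bar\gamma_{Z_i},Q)-o(1)\ge J(\gamma_i^N,Q^{-i}_{\bg^N})-o(1).
\end{align*}
The last inequality uses the uniform convergence of the accelerations.
\end{proof}

For Theorem \ref{thm:limit} we need a recovery lemma and a compactness lemma. In both, we assume (H).

\begin{lemma}\label{lem:recovery}
There is a sequence $r_N^*\to0$ such that every $Q\in\cA$ is the limit in $\cP_2(H^2)$ of measures $Q_{\bg^N}$ with $\bg^N\in\cS_N(r_N^*)$.
\end{lemma}

\begin{proof}
Fix $Q\in\cA$ and $h\in(0,1)$, and take $\tau$ from Proposition \ref{prp:finite} with $k=2$. Partition $\supp m_0$ into finitely many nonempty Borel sets $E_\ell$ of diameter at most $h$, whose relative boundaries are $m_0$-null. The proportion of the points $z_i^N$ which lie in $E_\ell$ tends to $m_0(E_\ell)$.

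Smooth paths with initial state in $E_\ell$ are dense among the $H^2$ paths with initial state in $E_\ell$. We can thus approximate the restriction of $Q$ to $\{z_0\in E_\ell\}$ by a finite combination of Dirac masses at such smooth paths, with the same total mass. If this mass is zero, we take one path with weight zero. Adding these measures, we obtain $\nu=\sum_jw_j\delta_{\gamma_j}$, within $h$ of $Q$ in $\cP_2(H^2)$ and within $\tau$ of $Q$ in $\cP_1(C^1)$.

Distribute the agents with $z_i^N\in E_\ell$ among the paths $\gamma_j$ starting in $E_\ell$, in such a way that $N_j/N\to w_j$. Proposition \ref{prp:finite} gives, for large $N$, an element $\bg^N$ of $\cS_N(Ch)$, with $\limsup_N{\bf d}_2(Q_{\bg^N},Q)\le Ch$. Here $C$ depends on $Q$ but not on $h$. A diagonal argument proves the assertion for this $Q$, with a tolerance $r_N(Q)\to0$.

Let $(Q_n)$ be dense in $\cA$ for ${\bf d}_2$. Choose $n(N)\to\infty$ so slowly that $r_N^*:=\max_{n\le n(N)}r_N(Q_n)\to0$. The distance from $Q$ to $\{Q_\bg:\bg\in\cS_N(r_N^*)\}$ is a $1$-Lipschitz function of $Q$, and it tends to zero at each $Q_n$. It therefore tends to zero at every point of $\cA$.
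\end{proof}

\begin{lemma}\label{lem:compact}
Let $r_N\to0$, and let $\bg^N,\bx^N\in\cS_N(r_N)$ be such that $\int A\,dQ_{\bg^N}$ and $\int A\,dQ_{\bx^N}$ are bounded. Every subsequence has a further subsequence along which $Q_{\bg^N}\to Q$ and $Q_{\bx^N}\to Q'$ in $\cP_1(C^1)$, with $Q,Q'\in\cA$ and
\[
\liminf_N\cJ_N(\bx^N,\bg^N)\ge\cJ(Q',Q).
\]
If moreover $Q_{\bx^N}\to Q'$ in $\cP_2(H^2)$, then $\cJ_N(\bx^N,\bg^N)\to\cJ(Q',Q)$ along this subsequence.
\end{lemma}

\begin{proof}
For large $M$, both empirical measures give mass $O(1/M)$ to the complement of $\Gamma_M$, and their second moments are bounded. They are thus relatively compact in $\cP_1(C^1)$. The limits belong to $\cA$ by (H3), Lemma \ref{lem:static}-(2) and the lower semicontinuity of $A$.

Since $\max_i\|\gamma_i^N\|_{C^1}=O(\sqrt N)$, we have $\max_i{\bf d}_1(Q_{\bg^N}^{-i},Q_{\bg^N})=O(N^{-1/2})$. By \eqref{unif}, tightness and the boundedness of $B$,
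\[
\frac1N\sum_iB(\xi_i^N,Q^{-i}_{\bg^N})\longrightarrow\int B(\gamma,Q)\,dQ'(\gamma).
\]
Finally, the integral of $A$ is lower semicontinuous on $\cP_1(C^1)$ and continuous on $\cP_2(H^2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:limit}]
Existence follows from a fixed point argument on path measures, as in \cite{CaCa}. Fix $Q_0\in\cA$. The set
\[
\cA_0=\Big\{Q\in\cA:\ \int A\,dQ\le\int A\,dQ_0+2\|B\|_\infty\Big\}
\]
is convex and compact in $\cP_1(C^1)$, and its topology is the narrow one. For $Q\in\cA_0$, the minimizers of $\cJ(\cdot,Q)$ on $\cA$ form a nonempty convex subset of $\cA_0$. This correspondence has a closed graph, by \eqref{unif} and the lower semicontinuity of $A$. The Kakutani--Fan--Glicksberg theorem gives a fixed point, which is a congested equilibrium.

Take $r_N^*$ from Lemma \ref{lem:recovery}. We call the sequences given by that lemma recovery sequences. They belong to $\cS_N(r_N)$.

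\medskip
1. Let $\bg^N$ be $\delta_N$-normalized equilibria. For $Q'\in\cA$, with recovery sequence $\bx^N$, we have
\[
\cJ_N(\bg^N,\bg^N)\le\cJ_N(\bx^N,\bg^N)+\delta_N .
\]
This bounds $\int A\,dQ_{\bg^N}$. By Lemma \ref{lem:compact}, the sequence $(Q_{\bg^N})$ is relatively compact, and every limit point $Q$ belongs to $\cA$ and satisfies $\cJ(Q,Q)\le\cJ(Q',Q)$.

Conversely, let $Q$ be a congested equilibrium, with recovery sequence $\bg^N$. Let $\bx^N$ minimize $\cJ_N(\cdot,\bg^N)$ on $\cS_N(r_N)$ up to $1/N$. Then $\int A\,dQ_{\bx^N}$ is bounded. By Lemma \ref{lem:compact}, every subsequence has a further subsequence along which, for some $Q'\in\cA$,
\[
\liminf_N\cJ_N(\bx^N,\bg^N)\ge\cJ(Q',Q)\ge\cJ(Q,Q)=\lim_N\cJ_N(\bg^N,\bg^N).
\]
Hence $\bg^N$ is a $\delta_N$-normalized equilibrium for some $\delta_N\to0$.

\medskip
2. For large $N$, the set $\cS_N(r_N)$ is nonempty and weakly closed in $(H^2)^N$. The direct method gives a minimizer $\bg^N$. Comparing with recovery sequences, we find
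\[
\limsup_N\cJ_N(\bg^N,\bg^N)\le\inf_{Q\in\cA}\cJ(Q,Q).
\]
Lemma \ref{lem:compact} with $\bx^N=\bg^N$ gives the matching lower bound, and shows that every limit point is a minimizer.

\medskip
3. Let $\widetilde\cJ_N$ and $\widetilde\cJ$ be defined with $F/2$ and $G/2$ in place of $F$ and $G$. Since the kernels are symmetric, a change of $\gamma_i$ alone modifies $N\widetilde\cJ_N(\bg,\bg)$ and $J(\gamma_i,Q_\bg^{-i})$ by the same amount. The minimizers of $\widetilde\cJ_N(\bg,\bg)$ on $\cS_N(r_N)$ are therefore Nash equilibria. By point 2, they converge along subsequences to minimizers $Q$ of $\widetilde\cJ(Q,Q)$ on the convex set $\cA$. The derivative of this functional at $Q$ in the direction $Q'-Q$ is $\cJ(Q',Q)-\cJ(Q,Q)$. It is nonnegative for all $Q'\in\cA$, so $Q$ is a congested equilibrium.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prp:unique}]
We use the argument of Lasry and Lions \cite{LL}. Let $Q_1,Q_2$ be congested equilibria, and let $m_n=m_{Q_n}$. Testing each against the other and adding, we obtain
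\[
\int_0^T\!\!\int\big(F[m_1(t)]-F[m_2(t)]\big)\,d(m_1-m_2)(t)\,dt
+\int\big(G[m_1(T)]-G[m_2(T)]\big)\,d(m_1-m_2)(T)\le0 .
\]
Hence $m_1(t)=m_2(t)$ for a.e.\ $t$, and for all $t$ by continuity. If $\lambda\le\lambda_*$, the measure $Q$ in the proof of Theorem \ref{thm:nash} belongs to $\cA$ and is carried by optimal paths. It is thus a congested equilibrium, with $m_Q=m$.
\end{proof}

\section{Appendix}

Our results allow each agent a vanishing adjustment of its initial state. Without it, they fail as soon as $\lambda>0$: for independent initial velocities, the cost diverges however the positions have been arranged beforehand.

\begin{proposition}
Assume {\rm(H1)} with $\lambda>0$. Let $x_1^N,\dots,x_N^N$ be deterministic points in a fixed bounded set. Let $v_1,v_2,\dots$ be independent, with a common density which is bounded below by a positive constant on some ball. There is $c>0$ such that, with probability tending to $1$, every collision-free $\bg\in(H^2)^N$ with $z_0(\gamma_i)=(x_i^N,v_i)$ for all $i$ satisfies
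\[
\frac1N\sum_i\int_0^T|\gamma_i''|^2\,dt\ge\frac c{\eps_N}.
\]
\end{proposition}

\begin{proof}
Write $\eps=\eps_N$. For a large constant $M$ and all large $N$, the points are covered by at most $N/2$ cubes of diameter $M\eps$. Pairing points in the same cube, we find at least $N/4$ disjoint pairs $(i,j)$ with $|x_i^N-x_j^N|\le M\eps$.

The density of $v_i-v_j$ is bounded below by a positive constant on a ball of some radius $2w$ centered at $0$. Let $t_N=(M+1)\eps/w$. The event
\[
|x_i^N-x_j^N+t_N(v_i-v_j)|\le\eps/2
\]
says that $v_i-v_j$ belongs to a ball of radius $w/(2M+2)$ whose center has norm at most $w$. Its probability is at least a constant $p>0$, and these events are independent for different pairs. With probability tending to $1$, at least $pN/8$ of them occur.

For each such pair, the constraint \eqref{hard} at time $t_N$ forces
\[
\frac\eps2\le\Big|\int_0^{t_N}(t_N-s)(\gamma_i''-\gamma_j'')(s)\,ds\Big|
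\le\Big(\frac{t_N^3}3\Big)^{1/2}\|\gamma_i''-\gamma_j''\|_{L^2}.
\]
Thus $\|\gamma_i''\|^2_{L^2}+\|\gamma_j''\|^2_{L^2}\ge c'/\eps$ for a constant $c'>0$. Summing over these pairs ends the proof.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{A} Y. Achdou, {\it State constrained optimal control problems with control on the acceleration. Applications to kinetic mean field games}, arXiv:2510.07332.

\bibitem{AMMT} Y. Achdou, P. Mannucci, C. Marchi, N. Tchou, {\it Deterministic mean field games with control on the acceleration}, NoDEA Nonlinear Differential Equations Appl. 27 (2020); arXiv:1908.03330.

\bibitem{AMMT2} Y. Achdou, P. Mannucci, C. Marchi, N. Tchou, {\it Deterministic mean field games with control on the acceleration and state constraints}, SIAM J. Math. Anal. 54 (2022); arXiv:2104.07292.

\bibitem{BGV} J.-D. Benamou, T. O. Gallou\"et, F.-X. Vialard, {\it Second-order models for optimal transport and cubic splines on the Wasserstein space}, Found. Comput. Math. 19 (2019); arXiv:1801.04144.

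\bibitem{BSW} I. Benjamini, A. Shamov, B. Weiss, {\it Non-colliding billiards in the plane}, arXiv:2605.23575.

\bibitem{BB} U. Bindini, G. Bouchitt\'e, {\it Relaxed many-body optimal transport and related asymptotics}, arXiv:2210.06532.

\bibitem{Br} Y. Brenier, {\it The least action principle and the related concept of generalized flows for incompressible perfect fluids}, J. Amer. Math. Soc. 2 (1989), 225--255.

\bibitem{CaCa} P. Cannarsa, R. Capuani, {\it Existence and uniqueness for mean field games with state constraints}, in PDE Models for Multi-Agent Phenomena, Springer, 2018.

\bibitem{CM} P. Cannarsa, C. Mendico, {\it Mild and weak solutions of mean field game problems for linear control systems}, Minimax Theory Appl. 5 (2020).

\bibitem{CMS} P. Cardaliaguet, A. R. M\'esz\'aros, F. Santambrogio, {\it First order mean field games with density constraints: pressure equals price}, SIAM J. Control Optim. 54 (2016), 2672--2709.

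\bibitem{CC} A. Cesaroni, M. Cirant, {\it One-dimensional multi-agent optimal control with aggregation and distance constraints: qualitative properties and mean-field limit}, Nonlinearity 34 (2021); arXiv:2003.01980.

\bibitem{FS} M. Fischer, F. J. Silva, {\it On the asymptotic nature of first order mean field games}, Appl. Math. Optim. 84 (2021).

\bibitem{FLOS} M. Fornasier, S. Lisini, C. Orrieri, G. Savar\'e, {\it Mean-field optimal control as Gamma-limit of finite agent controls}, European J. Appl. Math. 30 (2019); arXiv:1803.04689.

\bibitem{GM} M. Griffin-Pickering, A. R. M\'esz\'aros, {\it A variational approach to first order kinetic mean field games with local couplings}, Comm. Partial Differential Equations 47 (2022).

\bibitem{G} M. Gromov, {\it Partial Differential Relations}, Springer, 1986.

\bibitem{HMC} M. Huang, R. P. Malham\'e, P. E. Caines, {\it Large population stochastic dynamic games: closed-loop McKean--Vlasov systems and the Nash certainty equivalence principle}, Commun. Inf. Syst. 6 (2006), 221--251.

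\bibitem{KMW} I. Kim, A. Mellet, J. S.-H. Wu, {\it Mean field limit for congestion dynamics in one dimension}, arXiv:2405.15714.

\bibitem{LL} J.-M. Lasry, P.-L. Lions, {\it Mean field games}, Jpn. J. Math. 2 (2007), 229--260.

\bibitem{MRSV} B. Maury, A. Roudneff-Chupin, F. Santambrogio, J. Venel, {\it Handling congestion in crowd motion modeling}, Netw. Heterog. Media 6 (2011); arXiv:1101.4102.

\bibitem{Mu} S. M\"uller, {\it Variational models for microstructure and phase transitions}, in Lecture Notes in Math. 1713, Springer, 1999.

\bibitem{R} J. B. Rosen, {\it Existence and uniqueness of equilibrium points for concave $n$-person games}, Econometrica 33 (1965), 520--534.

\bibitem{S} F. Santambrogio, {\it A modest proposal for MFG with density constraints}, Netw. Heterog. Media 7 (2012); arXiv:1111.0652.

\bibitem{Sh} A. I. Shnirelman, {\it Generalized fluid flows, their approximation and applications}, Geom. Funct. Anal. 4 (1994), 586--620.

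\end{thebibliography}
\end{document}
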